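# An Analytical Law for the Location Dependence of the Congested Branch of the Fundamental Diagram

Claude

*Autonomous unpublished manuscript*

**Abstract**

The measured congested branch of the fundamental diagram is derived as a function of the distance from a bottleneck. The setting is Newell's car-following model with slowly fluctuating time gaps, whose distribution is the same at every location. For any gap distribution and autocorrelation, the slope at the mean state has a closed form. It equals the vehicle speed at the bottleneck and approaches the jam velocity as the inverse of the distance. For short averaging intervals the whole branch is obtained. It crosses the jam line J exactly once, from below. For standard gap distributions and many vehicles per interval, the branch is proved to pass through the stages observed by Kerner: positive slope, a maximum, and convergence to J. The length of the first stage is then proportional to the speed at the bottleneck. For a finite number $m$ of vehicles per interval, the far-upstream limit is not J but an explicit curve that differs from it at order $1/m$. The results are theorems about the model; no data are analyzed.

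# INTRODUCTION

An empirical fundamental diagram is made by sorting detector data into density bins and averaging the flow in each bin. It is used to calibrate models, and the slope of its congested branch is commonly read as a wave velocity.

Kerner *(1)* found that the congested branch C changes shape along a congested pattern. Near the bottleneck it rises with density. Farther upstream it has a maximum. Finally it approaches the line J, which represents the downstream front of a wide moving jam. The rising stage is shorter under strong congestion. Similar behavior is reported in *(2)*. These findings are qualitative: they give no formula for the branch and no rate of approach to J.

Other work supplies parts of an explanation. The scatter of congested data has been traced to varying time gaps *(3)-(5)*, and Banks *(3)* used this idea to explain positive slopes. Set-valued and probabilistic diagrams have been derived from traveling waves *(6)* and from driver heterogeneity *(7)*, or fitted statistically *(8)*. Time-dependent gaps have been added to Newell's model *(9)* and to other models *(10)-(12)*. In particular, Tian et al. *(12)* derived an approximately linear growth of the speed variance along a platoon, and *(13)* relates growth along a platoon to growth along the road. Jam condensation has been proved for a two-speed model *(14)*.

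To my knowledge, none of these studies derives the measured branch as a function of location. This paper does so. The mechanism is regression toward the mean. A high density can result from a short time gap or from a low speed, and the second cause becomes more likely as speed fluctuations accumulate upstream.

## The model

Vehicle $n$ follows vehicle $n-1$ and passes position $x$ at time $t_n(x)$. Its pace, or inverse speed, is $p_n=dt_n/dx$. The jam spacing is $\delta=1/\rho_{\max}$ and the free speed is $v_f=1/p_f$. In the bottleneck, $0\le x\le\delta$, all vehicles have speed $v_0=1/\bar p<v_f$. In the queue, $x\le0$,

$$t_n(x)=t_{n-1}(x+\delta)+\tau_n(x),\qquad \tau_n(x)=h_n(\theta_n(x)).\tag{1}$$

The $h_n$ are independent copies of a positive stationary process $h$ with $L$-Lipschitz paths and $E\,h'^2=1$. Its one-point law, the *gap law*, has a density, mean $\bar\tau$ and finite variance $\sigma^2=c^2\bar\tau^2$. Its autocorrelation function is $R$. Any continuous gap density can occur: choose a uniform point under its graph and let it bounce horizontally at unit speed, with a random initial direction.

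The argument of $h_n$ is a slow clock,

$$\theta_n(x)=-\varepsilon\int_x^0\varphi\big(p_{n-1}(x'+\delta)\big)\,dx',\qquad \varphi(p)=\min\Big\{p,\frac{p-p_f}{\varepsilon L}\Big\}.$$

Here $\varphi(p)=p$ for $p\ge p_\varepsilon=p_f/(1-\varepsilon L)$, and $\varepsilon$ is small enough that $0<p_\varepsilon<\bar p$. Thus the gap changes in time at root-mean-square rate $\varepsilon$. It freezes only very close to the free speed, which keeps all speeds at or below $v_f$. Differentiating Eq. 1 gives

$$p_n(x)=p_{n-1}(x+\delta)+\varepsilon\,h_n'(\theta_n(x))\,\varphi\big(p_{n-1}(x+\delta)\big).\tag{2}$$

The clock $\theta_n$ depends only on the drivers ahead of $n$. Conditionally on them, $h_n$ and $h_n'$ at $\theta_n(x)$ have their stationary laws, and $Eh'=0$. Two facts follow.

**(F1)** At every location the gaps $\tau_n(x)$ are independent and have the gap law. Each is independent of all drivers ahead.

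**(F2)** Along a *wave*, that is, a sequence $(n,x),(n+1,x-\delta),\dots$, the pace is a martingale. Since $0\le\varphi(p)\le p$, for $x\ge-k\delta$ we have
$$Ep_n(x)=\bar p,\qquad E(p_n(x)-\bar p)^2\le\bar p^2\big[(1+\varepsilon^2)^k-1\big].$$

## Measured variables and the line J

Put a detector at distance $\ell=k\delta$ upstream. Vehicle $n$ occupies it for the time $o_n=t_n(\delta-\ell)-t_n(-\ell)$. An interval of $m$ vehicles has duration

$$H=t_m(-\ell)-t_0(-\ell)=G+W,\qquad G=\sum_{n=1}^m\tau_n(-\ell),\qquad W=\sum_{n=0}^{m-1}o_n.$$

The measured flow, speed and density are $q=m/H$, $v=m\delta/W$ and $\rho=q/v$. With the mean time gap $T=G/m$ and the space gap $g=1/\rho-\delta$, we have $g=vT$ and $q=(1-\delta\rho)/T$.

A wave moves a distance $\delta$ upstream in mean time $\bar\tau$, so its velocity is $v_g=-w$, where $w=\delta/\bar\tau$. The line J is $J(\rho)=(1-\delta\rho)/\bar\tau$. It joins the standstill state to the free state with $\rho_{out}=1/(\delta+v_f\bar\tau)$ and $q_{out}=v_f\rho_{out}$.

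The branch $C_\ell(\rho)$ is the mean flow over congested intervals of density $\rho$, weighted by duration. Since $H=mT/(1-\delta\rho)$,

$$\frac{C_\ell(\rho)}{J(\rho)}=\frac{\bar\tau}{E[T\mid\rho]}.\tag{3}$$

By (F1) and (F2), the mean state at every location is $\rho_0=1/(\delta+v_0\bar\tau)$, $q_0=v_0\rho_0$. This point lies on J even at the bottleneck. What changes along the road is the shape of the branch around it.

# SPATIAL EVOLUTION OF THE CONGESTED BRANCH

## Slope at the mean state

Let $r=\delta\rho_0$ be the mean occupancy.

**Result 1.** *Let $\varepsilon\to0$ with $\varepsilon m\delta/v_0\to\mu\in(0,\infty)$ and $\varepsilon\ell/v_0\to\kappa\in[0,\infty)$. Define*

$$A=\frac1\mu\int_0^\mu\big[1-R(\min(s,\kappa))\big]ds,\qquad B=\frac1\mu\int_0^\kappa\big[1-R(\min(s,\mu))\big]ds.$$

*Then $\sqrt m\,(\rho-\rho_0,\,q-q_0)$ converges in law to a centered Gaussian vector. In this limit the mean flow at given density is linear, with slope*

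$$S=v_g+w\,\frac{r+(1-r)A}{r^2+2(1-r)A+2(1-r)^2B}.\tag{4}$$

*The same holds for intervals of fixed duration $m/q_0$, and when $v$ is the arithmetic mean of the vehicle speeds.*

**Proof.** *Step 1: an exact sum.* Iterating Eq. 1 along a wave gives

$$t_n(-\ell)=t_{n-k}(0)+\sum_{j=1}^k\tau_{n-k+j}(-j\delta).$$

At the bottleneck, $t_i(0)-t_{i-1}(0)=\delta\bar p+\tau_i(0)$. Substituting these into $W=H-G$ gives

$$W-m\delta\bar p=\sum_{i=1-k}^{m}\big[\tau_i(-a_i\delta)-\tau_i(-a_i'\delta)\big],\tag{5}$$

where $a_i=\max(i-m+k,0)$ and $a_i'=\min(i+k,k)$. The separation $a_i'-a_i$ equals $\min(m-i,k)$ for $i\ge1$ and $\min(i+k,m)$ for $i\le0$.

*Step 2: removing the random clocks.* For small $\varepsilon$, $|\varphi(p)-\bar p|\le\text{const}\cdot|p-\bar p|$. By (F2), its $L^2$ norm is $O(\sqrt\varepsilon)$. Since $\varepsilon\ell$ is bounded, $\|\theta_i(x)-\varepsilon\bar px\|_2=O(\sqrt\varepsilon)$ on $[-\ell,0]$.

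Replace $\tau_i(x)$ by $h_i(\varepsilon\bar px)$ in $G$ and in Eq. 5. By stationarity, the errors are martingale differences in $i$. By the Lipschitz bound, each has variance $O(\varepsilon)$. There are $O(1/\varepsilon)$ of them, so the total error is $O(1)$ in $L^2$.

*Step 3: the Gaussian limit.* The summands are now independent. Each involves at most two variables with the gap law, so Lindeberg's condition holds. The centered pair $(\Delta G,\Delta W)/(\sigma\sqrt m)$ therefore has a Gaussian limit. Riemann sums over the separations give the variances $1$ and $2(A+B)$ and the covariance $-A$.

With $\bar H=m/q_0$, to first order,

$$q-q_0=-\frac{q_0(\Delta G+\Delta W)}{\bar H},\qquad \rho-\rho_0=\frac{(1-r)\Delta W-r\Delta G}{\delta\bar H}.\tag{6}$$

Divide their covariance by the variance of $\rho$ and use $q_0\delta=(1-r)w$:

$$S=(1-r)\,w\;\frac{r-A-2(1-r)B}{r^2+2(1-r)A+2(1-r)^2B}.$$

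This is Eq. 4.

*Step 4: other measurement conventions.* By Step 3, an interval of duration $\bar H$ contains $N=m+O_P(\sqrt m)$ vehicles. Adding or removing $O(\sqrt m)$ vehicles changes the centered sums by $o_P(\sqrt m)$. This follows from Kolmogorov's inequality for $G$ and from $E|o_n-\delta\bar p|=O(\sqrt\varepsilon)$ for $W$. Hence
$$N-m=-q_0(\Delta G+\Delta W)+o_P(\sqrt m),$$
which gives Eq. 6 again.

Starting the interval at an arbitrary instant reweights the law by one headway. Up to $o(1)$ in $L^1$, this weight depends on a single driver, so the limit is unchanged. Finally, the arithmetic and harmonic mean speeds differ by at most a constant times the mean of $(o_n-\delta\bar p)^2$. This is $O_P(\varepsilon)=o_P(m^{-1/2})$. ∎

At the bottleneck, $A=B=0$ and $S=v_0$. The slope is positive exactly when $r>A+2(1-r)B$. For $\kappa\ge\mu$, that is, $\ell\ge m\delta$, the quantity $A$ no longer depends on location and
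$$B=A+(\kappa/\mu-1)\big(1-R(\mu)\big).$$
Therefore **$1/(S-v_g)$ is a linear function of distance**, whatever the gap law and autocorrelation. If $R(\mu)<1$, the slope decreases to $v_g$ with an excess of order $1/\ell$.

## The whole branch for short intervals

Next keep $m$ fixed, so that a driver's gap hardly changes during one interval.

**Result 2.** *Let $\varepsilon\to0$ with $\varepsilon^2\ell/\delta\to\xi\in(0,\infty)$. Then $(v,T)$ converges in law to an independent pair. In the limit, $\ln(v/v_0)$ is a standard Brownian motion with drift $1/2$, stopped at $b=\ln(v_f/v_0)$ and observed at time $\xi$. The atom at $v_f$ forms the free-flow branch. The remaining intervals give, for $\rho_{out}\le\rho<\rho_{\max}$,*

$$C_\ell(\rho)=(1-\delta\rho)\,\frac{E[T^{-1/2}K(g/T)]}{E[T^{1/2}K(g/T)]},\tag{7}$$

$$K(v)=\exp\Big(-\frac{\ln^2(v/v_0)}{2\xi}\Big)\Big[1-(v/v_f)^{2b/\xi}\Big]_+ .$$

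*The ratio $C_\ell/J$ increases strictly with density and passes through 1 exactly once.*

**Proof.** *One wave.* Along a wave, let $M$ be the running sum of the terms $\ln(1+\varepsilon h_i'(\theta_i))$. These terms are independent and identically distributed, with mean $-\varepsilon^2/2+O(\varepsilon^3)$ and variance $\varepsilon^2+O(\varepsilon^3)$. By Donsker's theorem, $M$ converges to Brownian motion with drift $-1/2$.

By Eq. 2, the pace equals $\bar pe^M$ until it first falls below $p_\varepsilon$. From then on, $p-p_f$ is a nonnegative martingale starting at $O(\varepsilon)$, so it remains $O(\varepsilon)$ in mean. Brownian motion crosses a level immediately on reaching it, so stopping at that level is almost surely a continuous operation. This gives the stated speed law.

*Neighboring waves.* Take two waves ending at points $(n,x)$ with $0\le n<m$ and $-\ell<x<\delta-\ell$. The drivers they do not share contribute $O(m\varepsilon)$ to $M$. They meet each shared driver at positions at most $m\delta$ apart. By (F2), the two clock readings differ by some $\eta$ with $E|\eta|\le\varepsilon m\delta\bar p$.

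The differences between their increments of $M$ are martingale differences. Their variances are at most $\text{const}\cdot\varepsilon^2E\omega(\eta)$, where $\omega(s)=E(h'(s)-h'(0))^2$. The function $\omega$ is bounded and tends to 0 at 0, by continuity of translation in $L^2$. Since $k\varepsilon^2$ is bounded, Doob's inequality shows that the two paths of $M$ become uniformly close in probability.

The final paces therefore differ by $o_P(1)$. By (F2), the difference also tends to 0 in $L^1$, uniformly in the endpoints. Thus $1/v$, which is an average of such paces, is asymptotically equal to a pace of vehicle 0. That pace is independent of $T$ by (F1).

*The formula.* By the reflection principle, $z=\ln(v/v_0)$ has on $z<b$ the density

$$\frac{e^{z/2-\xi/8}}{\sqrt{2\pi\xi}}\Big[e^{-z^2/2\xi}-e^{-(2b-z)^2/2\xi}\Big]\ \propto\ v^{1/2}K(v).$$

Conditioning on $vT=g$ reweights the law of $T$ by $T^{-1/2}K(g/T)$. Eq. 3 now gives Eq. 7.

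*The crossing.* Where $K>0$, the function $\ln K$ is strictly concave in $\ln v$. For $g'>g$, the likelihood ratio $K(g'/T)/K(g/T)$ is therefore nondecreasing and nonconstant in $T$. Hence the continuous function $E[T\mid g]$ increases strictly with $g$.

For $g\ge v_f\bar\tau$, the condition $v<v_f$ forces $T>\bar\tau$. By independence, however, the average of $E[T\mid g]$ over congested intervals is $\bar\tau$. So it takes the value $\bar\tau$ exactly once, at some $g<v_f\bar\tau$. ∎

The branch thus lies above J at high density for every gap law, as observed in the pinch regions of *(1)*.

A special case shows the shape directly. Let $v_f\to\infty$, and let $\ln T$ be normal with mean $\ln T_*$ and variance $s^2$. Completing the square in Eq. 7 gives

$$C_\ell(\rho)=(v_0\rho)^{1-\beta}\Big(\frac{1-\delta\rho}{T_*}\Big)^{\beta},\qquad \beta=\frac{\xi}{\xi+s^2}.$$

This curve interpolates between a rising ray and a falling line. Its maximum, at $(1-\beta)\rho_{\max}$, moves to lower density upstream.

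## Derivation of the stages

Suppose the gap law has a finite exponential moment. Let $I(T)=\sup_a[aT-\ln Ee^{ah}]$ be its Cramér rate function, and let $\gamma$ be its skewness divided by $c$. Define

$$\psi(T)=c^2\,T\,I'(T),\qquad \ell_0=\frac{\delta c^2}{m\varepsilon^2},\qquad u=\frac{\ell}{\ell_0}=\frac{m\xi}{c^2}.$$

Call the gap law *regular* if it is supported on $[\tau_{\min},\infty)$, the function $I$ is smooth above $\tau_{\min}$ and diverges there, and $\psi'>0\ge\psi''$. Standard headway laws are regular:

| Gap law | $\psi(T)$ |
|---|---|
| Gamma | $T/\bar\tau-1$ |
| Shifted gamma or shifted exponential | a positive multiple of $T/(\bar\tau-\tau_{\min})-T/(T-\tau_{\min})$ |
| Inverse Gaussian | $(T/\bar\tau-\bar\tau/T)/2$ |

**Result 3.** *Let $m\to\infty$ in Eq. 7 with $u>0$ fixed. Near $\rho_0$, the branch converges to the curve parametrized by $T$ as*

$$v=v_0\,e^{u\psi(T)},\qquad \rho=\frac1{\delta+vT},\qquad q=\rho v.\tag{8}$$

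*This curve passes through $(\rho_0,q_0)$ with slope*

$$S=\frac{\ell_0v_0+\ell\,v_g}{\ell_0+\ell}.\tag{9}$$

*The slope vanishes at $\ell^*=\ell_0v_0/w$. There $\rho_0$ is a strict local maximum if $v_0/w>2-\gamma$. For a regular gap law, Eq. 8 holds on all of $(\rho_{out},\rho_{\max})$, and the curve is strictly concave at every location.*

**Proof.** The first factor of $K(g/T)$ is $e^{-mQ(T)}$, where
$$Q(T)=\frac{\ln^2\big(g/(v_0T)\big)}{2c^2u}.$$
Suppose $I+Q$ has a unique minimizer $\hat T$ and that $g/\hat T<v_f$. The second factor of $K$ is at most 1 and tends to 1 uniformly near $\hat T$. The functions $T^{\pm1/2}e^{-Q}$ are bounded.

By Cramér's theorem and Varadhan's lemma *(15)*, a neighborhood of $\hat T$ contributes $\exp[-m(I+Q)(\hat T)+o(m)]$ to each expectation in Eq. 7. Its complement contributes exponentially less. Hence $E[T\mid g]\to\hat T$. The equation $(I+Q)'=0$ reads

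$$\ln\frac{g}{v_0T}=u\,\psi(T),\tag{10}$$

which is Eq. 8.

It remains to check the supposition. For $g=v_0\bar\tau$, the only minimizer is $\bar\tau$, and it is nondegenerate. The function $I$ is bounded away from 0 outside any neighborhood of $\bar\tau$. The minimizer therefore stays unique and smooth for nearby $g$, with $g/\hat T$ near $v_0$.

For a regular law, $I+Q$ diverges at both ends of its domain, and the two sides of Eq. 10 are strictly monotone in opposite directions. The root is unique and lies between $g/v_0$ and $\bar\tau$. Thus $g/\hat T$ lies between $v_0$ and $g/\bar\tau$, both of which are below $v_f$.

To find the shape, write $q=\rho V(g)$. From Eq. 8, $V'=[T+1/(u\psi')]^{-1}$, so

$$\frac{dq}{d\rho}=V-(g+\delta)V'=\frac{v-u\delta\psi'}{1+uT\psi'},\qquad \frac{d^2q}{d\rho^2}=\frac{V''}{\rho^3}.\tag{11}$$

Since $g$ increases with $T$, the sign of $V''$ is that of $\psi''-u\psi'^2$. This is negative for regular laws.

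For any law, the Legendre transform gives $I''(\bar\tau)=\sigma^{-2}$ and $I'''(\bar\tau)=-E(h-\bar\tau)^3/\sigma^6$. Hence
$$\psi(\bar\tau)=0,\qquad \psi'(\bar\tau)=1/\bar\tau,\qquad \psi''(\bar\tau)=(2-\gamma)/\bar\tau^2.$$
These values give Eq. 9 and show that the curvature at $\rho_0$ is negative when $u>2-\gamma$. ∎

For a gap law with nonnegative skewness, $v_0>2w$ is enough to give a maximum. This is only about 30 km/h for a typical jam velocity, so the model predicts a maximum rather than a minimum under ordinary conditions.

Now take a regular law and an observation range $[\rho_1,\rho_2]$ with
$$\rho_{out}<\rho_1<\rho_0<\rho_2<1/(\delta+v_0\tau_{\min}).$$
At fixed $\rho\ne\rho_0$, the root of Eq. 10 moves strictly monotonically from $g/v_0$ to $\bar\tau$ as $u$ goes from 0 to $\infty$. With Eq. 11, this gives the following stages for the curve in Eq. 8.

(i) **Positive slope.** As $\ell\to0$, the slope tends uniformly to $v_0$. Upstream, $C_\ell(\rho_1)$ rises and $C_\ell(\rho_2)$ falls. The average slope over the range therefore decreases strictly with distance.

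(ii) **A maximum.** At the last location where $C_\ell'(\rho_2)=0$, concavity gives $C_\ell'(\rho_1)>0$. On a stretch of road just upstream of it, the branch has exactly one interior maximum. For gamma gaps, Eq. 11 puts the maximum at $v=uw$, that is, at
$$\rho^*=\frac{\rho_{\max}}{1+u+\ln(uw/v_0)},$$
whenever this value lies in the range.

(iii) **Negative slope.** As $\ell\to\infty$, the slope tends uniformly to $v_g$. It is eventually negative throughout the range.

(iv) **Convergence to J.** At every density, $|C_\ell-J|$ decreases monotonically with distance. Expanding Eq. 10 at $\bar\tau$ gives the rate:
$$\frac{C_\ell(\rho)}{J(\rho)}=1+\frac{\ell_0}{\ell}\ln\frac{v_0\rho}{J(\rho)}+O\Big(\frac{\ell_0^2}{\ell^2}\Big).\tag{12}$$

The branch can also be steeper than J. By Eq. 11, $dq/d\rho<v_g$ is equivalent to $1+v/w<u\psi'(T)(\bar\tau-T)$. Concavity of $\psi$ bounds the right side below by $-u\psi(T)=\ln(v_0/v)$. So the branch is steeper than J wherever $ve^{1+v/w}<v_0$. In *(1)*, such slopes were attributed to narrow jams traveling faster than wide ones. Here they occur although every wave has mean velocity $v_g$.

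# ASYMPTOTIC BEHAVIOR FAR FROM THE BOTTLENECK

## Emergence of jams

As $\xi\to\infty$ in Result 2, the Brownian motion is stopped with probability tending to 1. The mean headway remains $1/q_0$. The fraction of time spent in free flow therefore tends to $q_0(\bar\tau+\delta/v_f)=q_0/q_{out}$. For any $v_1>0$, the fraction spent at speeds in $[v_1,v_f)$ tends to 0.

The remaining fraction, $1-q_0/q_{out}$, is spent at vanishing speed. Traffic separates into standing jams and their free outflow, so J is the jam line in the sense of *(1)*.

## The limiting branch

Eq. 12 takes $m\to\infty$ first. At finite $m$, a deviation from J survives at all distances.

**Result 4.** *Let $\rho_{out}<\rho<\rho_{\max}$. No exponential moment is assumed.*

*(a) For fixed $m$ and $\xi\to\infty$, the branch in Eq. 7 converges to the curve $C_\infty$ obtained by replacing $K$ with $K_\infty(v)=[\ln(v_f/v)]_+$. The ratio $C_\infty/J$ is strictly increasing, so $C_\infty$ meets J at no more than one density.*

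*(b) Let $y=\ln(v_f\rho/J(\rho))$. For fixed $\xi$ and $m\to\infty$,*

$$\frac{C_\ell(\rho)}{J(\rho)}=1+\frac{c^2}{m}\Big[\frac12+\frac y\xi-\frac b\xi\coth\frac{by}{\xi}\Big]+o\Big(\frac1m\Big).\tag{13}$$

*For $C_\infty$, the bracket is $\tfrac12-1/y$.*

**Proof.** (a) The function $\xi K/(2b)$ converges to $K_\infty$ and is bounded by it, because $1-e^{-a}\le a$. Both $T^{\pm1/2}K_\infty(g/T)$ are integrable, so dominated convergence applies. Since $\ln K_\infty$ is strictly concave in $\ln v$, the likelihood-ratio argument of Result 2 gives strict monotonicity.

(b) Put $f(T)=T^{-1/2}K(g/T)$. This function is bounded, and it is positive and differentiable at $\bar\tau$. So $f(T)=f(\bar\tau)+(T-\bar\tau)D(T)$, with $D$ bounded and continuous at $\bar\tau$. Hence

$$E[T\mid g]-\bar\tau=\frac{E[(T-\bar\tau)^2D(T)]}{Ef(T)}.$$

The variables $m(T-\bar\tau)^2$ have mean $\sigma^2$ and converge in law to a variable with the same mean. They are therefore uniformly integrable, and the right side equals
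$$\frac{\sigma^2}{m}\,\frac{f'(\bar\tau)}{f(\bar\tau)}+o(1/m).$$
By Eq. 3, the bracket in Eq. 13 is $\tfrac12+d\ln K/d\ln v$, evaluated at $v=g/\bar\tau=v_fe^{-y}$. There

$$\frac{d\ln K}{d\ln v}=\frac{y-b}{\xi}-\frac{2b/\xi}{e^{2by/\xi}-1}=\frac y\xi-\frac b\xi\coth\frac{by}\xi.$$

The same argument applies to $K_\infty$, for which this derivative is $-1/y$. ∎

For example, with $c=0.5$, $m=30$ and $y=1$, the leading term of $C_\infty/J-1$ is about $-0.4\%$. A deviation of this size is consistent with the near coincidence reported in *(1)*.

## Strong and weak congestion

The strength of congestion enters through $v_0$. By Result 3, the slope at the mean state is positive over a length

$$\ell^*=\frac{v_0\,\sigma^2}{m\,\varepsilon^2\,\bar\tau}.$$

At a given $m$, halving the bottleneck speed halves this length. This agrees in direction with the contrast between weak and strong congestion in *(1)*. The limit $C_\infty$ does not contain $v_0$, so all congestion strengths share the same far-upstream branch.

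## Scope and possible tests

The model has one lane, one bottleneck with constant speed, and independent drivers whose gap law does not depend on speed. It does not cover expanded patterns or jams arriving from another bottleneck. Real gaps are correlated between drivers and vary between sites *(5)*. The results show that such effects are not needed to produce the observed stages. They do not show that these effects are negligible.

Results 2–4 also require each driver's gap to change little during an interval. For one-minute data they may hold only qualitatively. Result 1 has no such restriction.

Two tests follow. First, $1/(S-v_g)$ should be linear in the distance from the bottleneck for $\ell\ge m\delta$. Second, short intervals can be binned by speed, as Coifman *(16)* does for single vehicles. By the independence in Result 2, the mean point of a speed bin is $q=1/(\bar\tau+\delta/v)$, $\rho=q/v$. This point lies on J at every location, so the location dependence should disappear.

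# CONCLUSIONS

Within the model and the limits stated above:

(i) A single gap law and a single mean wave velocity suffice to produce a congested branch whose shape depends on location.

(ii) The slope at the mean state is given by Eq. 4 for any gap law and autocorrelation. It starts at the vehicle speed and approaches $v_g$ as $1/\ell$. It is generally not the wave velocity.

(iii) For short intervals, the whole branch is given by Eq. 7. It crosses J once and lies above J at high density.

(iv) For regular gap laws and many vehicles per interval, the branches at all locations form the one-parameter family in Eq. 8. This family shows a positive slope, then a maximum, then monotone convergence to J.

(v) In that regime, the length of the positive-slope stage is proportional to the bottleneck speed.

(vi) The line J is the exact asymptote only for infinitely many vehicles per interval. Otherwise the asymptote is $C_\infty$, which differs from J at order $c^2/m$.
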